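# The Chernoff–Savage and Hodges–Lehmann theorems in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In one dimension, the normal-scores rank test is exactly distribution-free and never less efficient than the t-test. In higher dimensions, the analogous statement has been known only for special families, such as elliptical laws and laws with independent components. We prove it for every density with finite Fisher information, using optimal transport ranks of suitably standardized data. No moment condition is needed. Standardization cannot be omitted: without it, the worst-case efficiency over laws with a given covariance of condition number κ is exactly 4√κ/(1+√κ)². We also prove a Hodges–Lehmann theorem with the best dimension-free constant, 81/125, and a Chernoff–Savage theorem for independence testing, both without any symmetry assumption.

## 1. The problem and previous results

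Hodges and Lehmann [11] showed that the asymptotic relative efficiency (ARE) of Wilcoxon's test to the t-test is always at least 0.864. Chernoff and Savage [1] showed that with normal scores it is always at least 1. Does an exactly distribution-free test with fixed scores dominate Hotelling's T² in the same way, for all multivariate laws?

The best previous results known to me all restrict the law.

- Hallin and Paindaveine [8] proved both theorems for elliptical laws. Their tests are valid only under ellipticity.
- Optimal transport ranks [2, 6] are distribution-free under every density. Hallin, Hlubinka and Hudecová [7] developed the corresponding regression and MANOVA tests.
- Deb, Bhattacharya and Sen [3] obtained ARE ≥ 1 with a Gaussian reference law for elliptical and independent-component families. With the spherical uniform reference, they obtained ARE ≥ 0.648 for elliptical laws. Huang and Sen [12] have one-sample results of the same kind.
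- Shi, Drton, Hallin and Han [14] proved a Chernoff–Savage theorem for independence testing with elliptical marginals. See also [3].

We remove these structural assumptions. The framework resembles the one that Hart [10] used for scalar lack-of-fit tests. One keeps the classical statistic, replaces the data by ranks, and couples the ranks to independent variables. The null limit is unchanged, and the ARE becomes a ratio of noncentrality parameters. For vector ranks, the scalar efficacy becomes a matrix, and the problem is to bound that matrix in every direction.

Standardizing before ranking is a familiar route to affine invariance; see [8] and the discussion in [7]. What is new here is its effect on efficiency, and the standardization of Section 6, which needs no moments.

## 2. Results

Consider the model

$$Y_i=\Theta c_{ni}+\varepsilon_i\in\mathbb R^d,\qquad i=1,\dots,n,$$

where the $\varepsilon_i$ are i.i.d. with an unknown density $f$, which absorbs the intercept. The known vectors $c_{ni}\in\mathbb R^q$ satisfy

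$$\sum_i c_{ni}=0,\qquad \sum_i c_{ni}c_{ni}^\top=I_q,\qquad \max_i|c_{ni}|\to0 .$$

We test $\Theta=0$. With this normalization, a fixed $\Theta\ne0$, with columns $h_1,\dots,h_q$, is a Pitman local alternative. The model includes the two-sample problem and one-way MANOVA. The dimensions $d,q$ are fixed, and $\|\cdot\|$ is the Frobenius norm.

Let $\mathcal F$ be the class of densities with finite Fisher information, meaning $\sqrt f\in H^1(\mathbb R^d)$. The score $s=-\nabla f/f$ then has mean zero and finite variance. Let $\mathcal F_2$ be the subclass with a finite covariance matrix $\Sigma$. Nothing is assumed about the support of $f$.

**The tests.** The reference law $\nu$ is one of the following.

- *Normal scores:* $\nu=\gamma=N(0,I_d)$. Put $\sigma^2=1$.
- *Wilcoxon scores:* $\nu=U_d$, the spherical law whose radius is uniform on $[0,1]$. Put $\sigma^2=1/(3d)$.

Fix grids of $n$ points with sum zero whose empirical laws converge to $\nu$ in the Wasserstein distance $\mathcal W_2$, that is, weakly and with second moments.

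A *standardizer* is an invertible matrix $W_n$ that is a measurable symmetric function of the data. The *ranks* $R_1,\dots,R_n$ are the arrangement of the grid that minimizes $\sum_i|W_nY_i-R_i|^2$. To break ties, sort the data lexicographically and take the first minimizer. Set

$$Q_n=\sigma^{-2}\Big\|\sum_iR_ic_{ni}^\top\Big\|^2 .$$

Under the null hypothesis, the order of the observations is uniform given the unordered sample, and the matching depends only on the unordered sample. So $(R_i)$ is a uniform permutation of the grid. Thus **$Q_n$ is exactly distribution-free for every $n$, density and standardizer.** We reject above its exact $1-\alpha$ quantile.

For $f\in\mathcal F_2$, Hotelling's statistic and its MANOVA versions converge to a noncentral $\chi^2_{dq}$ law with noncentrality $\sum_jh_j^\top\Sigma^{-1}h_j$. Let $\Pi(\lambda)$ be the power of the level-$\alpha$ $\chi^2_{dq}$ test at noncentrality $\lambda$. A test with limiting power $\Pi(\lambda)$ has

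$$\mathrm{ARE}=\lambda\Big/\sum_jh_j^\top\Sigma^{-1}h_j .$$

**Theorem 1.** Let $W_n=\hat\Sigma^{-1/2}$, where $\hat\Sigma$ is the sample covariance of all the observations. For every $d$, every $f\in\mathcal F_2$ and every $\Theta\neq0$:

(a) With normal scores, $\mathrm{ARE}\ge1$. For $q=1$ and $\Theta=h$, equality holds if and only if $\xi=h^\top\Sigma^{-1}\varepsilon/(h^\top\Sigma^{-1}h)$ is Gaussian and independent of $\varepsilon-\xi h$. In particular, equality holds for all $h$ only when $f$ is Gaussian.

(b) With Wilcoxon scores, $\mathrm{ARE}>81/125=0.648$. No larger constant is valid in all dimensions.

To cover laws without moments, define

$$\Lambda_f(h)=\sup_{a\ne0}\frac{(a\cdot h)^2}{\operatorname{Var}(a\cdot\varepsilon)},$$

where the ratio is 0 if $a\cdot\varepsilon\notin L^2$. For $f\in\mathcal F_2$ this is Hotelling's noncentrality $h^\top\Sigma^{-1}h$.

**Theorem 2.** There is an explicit standardizer, not depending on $f$, with the following property. For every $f\in\mathcal F$ there is $c_f>0$ such that, for all $\Theta$, the normal-scores test satisfies

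$$\liminf_{n\to\infty}\text{power}\ \ge\ \Pi\Big(\sum_j\max\{\Lambda_f(h_j),\,c_f|h_j|^2\}\Big).$$

So one test is never less efficient than Hotelling's and has nontrivial local power in every direction, however heavy the tails.

**Theorem 3.** Use normal scores with $W_n=I$, which gives the Gaussian-reference test of [3]. Let $\Sigma>0$ have ratio $\kappa$ of largest to smallest eigenvalue. Then

$$\inf\{\mathrm{ARE}: f\in\mathcal F_2,\ \operatorname{Cov}(f)=\Sigma,\ \Theta\ne0\}=\frac{4\sqrt\kappa}{(1+\sqrt\kappa)^2}.$$

The infimum is unchanged if $f$ must be smooth, positive and centrally symmetric.

The unstandardized test therefore has the Chernoff–Savage property at covariance $\Sigma$ only when $\Sigma$ is a multiple of $I$. For every $d\ge2$, its worst-case ARE over $\mathcal F_2$ is zero.

For independence testing, let $\varepsilon^{(1)}\in\mathbb R^{d_1}$ and $\varepsilon^{(2)}\in\mathbb R^{d_2}$ be independent and centered. Suppose they have densities in $\mathcal F_2$, with covariances $\Sigma_k$, scores $s_k$, and $E|\varepsilon^{(k)}|^2|s_k(\varepsilon^{(k)})|^2<\infty$. We observe $n$ independent copies of the Konijn alternative

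$$Y^{(1)}=\varepsilon^{(1)}+n^{-1/2}M_1\varepsilon^{(2)},\qquad Y^{(2)}=\varepsilon^{(2)}+n^{-1/2}M_2\varepsilon^{(1)}.$$

Assume $M_1\Sigma_2=\Sigma_1M_2^\top\ne0$. For standardized blocks this is the customary condition $M_2=M_1^\top$.

**Theorem 4.** Compute normal-score ranks in each block as in Theorem 1. The test based on $n^{-1}\|\sum_iR_i^{(1)}R_i^{(2)\top}\|^2$ is exactly distribution-free under independence, and its ARE to Wilks' test is at least 1.

## 3. Local power

We use two results of McCann [13]. Neither requires moments.

**(T1)** For any law $\mu$, exactly one coupling of $\nu$ and $\mu$ has cyclically monotone support. It is the law of $(Z,X)$, where $X=\nabla\psi(Z)$ and $\psi$ is convex and finite on the interior of the support of $\nu$. If $\mu$ has a density, then $Z=\nabla\psi^*(X)$, where $\psi^*$ is the convex conjugate.

**(T2)** Cyclically monotone couplings whose marginals converge weakly to $\nu$ and $\mu$ converge weakly to this coupling.

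Optimal assignments are cyclically monotone, so (T2) applies to ranks.

When $X$ has a density in $\mathcal F$ with score $s_X$, define its *efficacy matrix*

$$A=E[Z\,s_X(X)^\top].$$

Write $A_W$ for the efficacy matrix of $X=W\varepsilon$. Since $s(\varepsilon)=W^\top s_X(X)$, we have $E[Zs(\varepsilon)^\top]=A_WW$. Put

$$\lambda_W=\sigma^{-2}\sum_j|A_WWh_j|^2 .$$

The following form of the permutation central limit theorem uses Hájek's coupling [5], which also underlies [10].

**Lemma 5.** Suppose the empirical laws of deterministic vectors $a_{n1},\dots,a_{nn}$ converge to $\mu$ in $\mathcal W_2$. Suppose $\sum_ic_{ni}=0$, $\sum_ic_{ni}c_{ni}^\top\to\Gamma$ and $\max_i|c_{ni}|\to0$. If $\pi$ is a uniform permutation, then $\sum_ia_{n\pi(i)}c_{ni}^\top$ converges in law to a centered Gaussian matrix with covariance $\operatorname{Cov}(\mu)\otimes\Gamma$.

*Proof.* Take an i.i.d. sample from $\mu$, independent of $\pi$, and label it $\xi_1,\dots,\xi_n$ by matching it optimally to the $a_{ni}$. Then $n^{-1}\sum_i|a_{ni}-\xi_i|^2\to0$ in probability. Conditionally on the sample,

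$$E\Big\|\sum_i(a_{n\pi(i)}-\xi_{\pi(i)})c_{ni}^\top\Big\|^2\le\frac{\sum_i|a_{ni}-\xi_i|^2}{n-1}\sum_i|c_{ni}|^2 .$$

The $\xi_{\pi(i)}$ are i.i.d., so Lindeberg's theorem completes the proof. ∎

In particular, the exact critical values converge to the $\chi^2_{dq}$ quantile.

**Proposition 6.** Let $f\in\mathcal F$. Let $\mathcal K$ be a compact set of invertible matrices such that $\operatorname{dist}(W_n,\mathcal K)\to0$ almost surely under the null. Then every limit point of the power lies between $\inf_{\mathcal K}\Pi(\lambda_W)$ and $\sup_{\mathcal K}\Pi(\lambda_W)$.

*Proof.* Work under the null, and let $L_n$ be the likelihood ratio. Since $\sqrt f\in H^1$, the location family is differentiable in quadratic mean. The standard local asymptotic normality expansion (cf. [5, 7]) gives

$$\log L_n=\ell_n+o_P(1),\qquad \ell_n=\sum_is(Y_i)^\top\Theta c_{ni}-\tfrac12E|\Theta^\top s(\varepsilon)|^2 .$$

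Choose bounded continuous $s^{(k)}\to s$ in $L^2(f)$. Almost surely, the empirical law of the data converges weakly, and the strong law holds for $|s|^2$ and for every $|s-s^{(k)}|^2$. Fix such an outcome and a subsequence along which $W_n\to W\in\mathcal K$.

By (T2), the empirical law of $(R_i,Y_i)$ converges weakly to that of $(Z,\varepsilon)$, where $(Z,W\varepsilon)$ is the coupling in (T1). Approximating $s$ by $s^{(k)}$ shows that the empirical law of $(R_i,s(Y_i))$ converges weakly to that of $(Z,s(\varepsilon))$. The second moments converge too.

Apply Lemma 5 conditionally on the unordered sample. The pair $(\sigma^{-1}\sum_iR_ic_{ni}^\top,\ell_n)$ converges to a Gaussian pair $(G,\ell)$, where $G$ is standard, $Ee^\ell=1$ and $\operatorname{Cov}(G,\ell)=\sigma^{-1}A_WW\Theta$. Tilting by $e^\ell$ shifts the mean of $G$ by this covariance.

Let $\tau_n$ be the rejection indicator. For each $K>0$, the conditional expectation of $\tau_n\min(e^{\ell_n},K)$ therefore converges along the subsequence to a limit of at least $\Pi(\lambda_W)-E(e^\ell-K)_+$. The law of $\ell$ does not depend on $W$, and every subsequence has a further subsequence of the kind considered. By Fatou's lemma,

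$$\liminf\text{power}\ge\liminf E[\tau_n\min(L_n,K)]\ge\inf_{\mathcal K}\Pi(\lambda_W)-E(e^\ell-K)_+ .$$

Let $K\to\infty$. The same argument for $1-\tau_n$ gives the upper bound. ∎

## 4. The basic inequality

Transport maps need not be smooth, but the singular part of their derivative has a favorable sign. Below, $\nabla^2$ is the almost-everywhere (Alexandrov) Hessian.

**Lemma 7.** Let $\phi$ be convex and finite on an open convex set $\Omega$. Let $0\le g\in W^{1,1}(\mathbb R^d)$ vanish almost everywhere outside $\Omega$, with $\int_\Omega|\nabla\phi||\nabla g|<\infty$. Then for each unit vector $u$,

$$\int_\Omega u^\top\nabla^2\phi\,u\;g\ \le\ -\int_\Omega\partial_u\phi\,\partial_ug .$$

*Proof.* Restrict to a line parallel to $u$, which meets $\Omega$ in an interval. For almost every such line, $g$ is absolutely continuous with integrable derivative, and tends to zero at both ends of the interval. The function $m=\partial_u\phi$ is nondecreasing there. Let $m_K$ be its truncation to $[-K,K]$. Stieltjes integration by parts gives

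$$-\int m_Kg'=\int g\,dm_K\ge\int g\,m'\,1_{\{|m|<K\}} .$$

Integrate over the lines and let $K\to\infty$, using dominated convergence on the left and monotone convergence on the right. ∎

Let $X=\nabla\psi(Z)$ have a density in $\mathcal F$, and put $H=\nabla^2\psi(Z)$. Both $Z$ and $X$ have densities. By Alexandrov's theorem, $\partial\psi$ and $\partial\psi^*$ almost surely have first-order expansions at $Z$ and $X$ respectively. They are inverse relations, so $H>0$ and $\nabla^2\psi^*(X)=H^{-1}$.

Apply Lemma 7 to $\psi^*$ on the interior of its domain, with $g$ the density of $X$. The integrability condition is $E|Z||s_X(X)|<\infty$, which holds. We obtain

$$u^\top Au\ge E[u^\top H^{-1}u].\tag{1}$$

For the rest of this section let $\nu=\gamma$, and write $\gamma$ also for its density. For a compactly supported $C^1$ function $\omega\ge0$, define

$$B_\omega=E\big[X\,(\omega(Z)Z-\nabla\omega(Z))^\top\big]=-\int\nabla\psi\,\nabla(\omega\gamma)^\top .$$

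This matrix is symmetric, because distributional derivatives of $\psi$ commute. By Lemma 7, $B_\omega\ge E[\omega(Z)H]\geq 0$. These two facts hold for any law of $X$.

If $E|X|^2<\infty$, they also hold for $\omega\equiv1$, that is, for $B=E[XZ^\top]$. Lemma 7 applies directly, and symmetry follows by approximating 1 with cutoffs.

Return to $X$ with density in $\mathcal F$. Then $B_\omega>0$ whenever $\omega\not\equiv0$. Multiply the inequality $u^\top H^{-1}u\ge2u\cdot v-v^\top Hv$ by $\omega(Z)$, take expectations, and choose $v=(E\omega)B_\omega^{-1}u$. This gives

$$E[\omega(Z)\,u^\top H^{-1}u]\ge(E\omega)^2\,u^\top B_\omega^{-1}u.\tag{2}$$

If $X$ has finite covariance $\Sigma_X$, then $\Sigma_X-B^2=\operatorname{Cov}(X-BZ)\ge0$. The square root is operator monotone, so $B\le\Sigma_X^{1/2}$. Combining (1) and (2) yields, for unit $u$,

$$|Au|\ \ge\ u^\top Au\ \ge\ u^\top B^{-1}u\ \ge\ u^\top\Sigma_X^{-1/2}u.\tag{3}$$

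For $d=1$ this is essentially the argument of Gastwirth and Wolff [4]. For $d>1$, domination of Hotelling's test requires the stronger bound $|Au|\ge|\Sigma_X^{-1/2}u|$. Standardization closes this gap.

## 5. Proof of Theorem 1

Proposition 6 applies with $\mathcal K=\{\Sigma^{-1/2}\}$. Translations do not change $A$. It therefore suffices to bound $\sigma^{-2}|Au|^2$ for unit vectors $u$, where $X=\Sigma^{-1/2}(\varepsilon-E\varepsilon)$.

**(a)** Since $\Sigma_X=I$, (3) gives $|Au|\ge1$.

If equality holds, then $u^\top B^{-1}u=1$. As $B\le I$, this forces $Bu=u$, and so $E(u\cdot X-u\cdot Z)^2=0$. Hence $\psi(z)=\frac12(u\cdot z)^2+\psi_0(z^\perp)$, where $z^\perp$ is the projection onto $u^\perp$. Thus $u\cdot X$ is Gaussian and independent of $X^\perp$.

Conversely, if $u\cdot X$ is Gaussian and independent of $X^\perp$, uniqueness in (T1) shows that the transport splits in this way. Then $u\cdot s_X(X)=u\cdot Z$, so $Au=u$. Taking $u$ proportional to $\Sigma^{-1/2}h$ gives the stated condition.

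**(b)** The density $g_d$ of $U_d$ is proportional to $r^{1-d}$ for $r=|z|<1$. Put

$$m(r)=|r^{4/3}-r^{d-1}|,\qquad a=|d-7/3|,\qquad \mathcal I_d=\int_0^1\sqrt{m(r)}\,dr .$$

The function $mg_d$ is proportional to $|r^{7/3-d}-1|$ on the ball. Extended by zero, it belongs to $W^{1,1}(\mathbb R^d)$, and

$$|\partial_u(mg_d)|=a\,r^{1/3}\,|u\cdot z/r|\,g_d .$$

Lemma 7 and the Cauchy–Schwarz inequality give $E[m(|Z|)\,u^\top Hu]\le a\sqrt{3/(5d)}$.

Since $(u^\top Hu)(u^\top H^{-1}u)\ge1$, Cauchy–Schwarz also gives

$$\mathcal I_d^2\le E[m(|Z|)\,u^\top Hu]\;E[u^\top H^{-1}u].$$

By (1), it follows that

$$\mathrm{ARE}\ge 5d^2\mathcal I_d^4/a^2.\tag{4}$$

For $d=1$ we have $\mathcal I_1=\Gamma(7/4)\Gamma(3/2)/\Gamma(9/4)$, and the bound exceeds 0.75. For $d=2$ we have $\mathcal I_2=21\pi/256$, and it exceeds 0.79.

For $d\ge3$, put $x=5/(3a)$, so that $d/a=1+7x/5$. The substitution $t=r^a$ gives

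$$\mathcal I_d=\frac35\,\frac{\Gamma(x+1)\Gamma(3/2)}{\Gamma(x+3/2)} .$$

Watson [15] proved that $\Gamma(y+1)^2/\Gamma(y+\frac12)^2-y$ is decreasing for $y>-\frac12$. Comparing $y=x+\frac12$ with $y=\frac12$ gives $\Gamma(x+\frac32)^2/\Gamma(x+1)^2\le x+\pi/4$. Since $7/5>4/\pi$, (4) yields

$$\mathrm{ARE}\ge\frac{81}{125}\left(\frac{1+7x/5}{1+4x/\pi}\right)^2>\frac{81}{125}.$$

Spherical laws already show that the constant is optimal, as in [8]. Let $\varrho=|\varepsilon|$ have a fixed distribution function $F$, with $\sqrt{F'}$ smooth and compactly supported in $(0,\infty)$. The transport to $U_d$ is $y\mapsto F(|y|)y/|y|$. Integration by parts gives, as $d\to\infty$,

$$\mathrm{ARE}=3E\varrho^2\left(\frac{E[F'(\varrho)+(d-1)F(\varrho)/\varrho]}{d}\right)^2\longrightarrow3E\varrho^2\,\big(E[F(\varrho)/\varrho]\big)^2 .$$

Now let $F'$ approach $3t^21_{(0,1)}(t)$ through normalized smooth cutoffs. The right side tends to $3(3/5)^3=81/125$. ∎

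## 6. Proof of Theorem 2

We standardize so that a weighted average of the Jacobian of the transport map, taken over a bounded set of ranks, is a multiple of the identity.

### The standardizer

Let

$$\chi(z)=\Big(1-\frac{|z|^2}{4d}\Big)_+^2,\qquad J(z)=\chi(z)z-\nabla\chi(z).$$

By Jensen's inequality, $p:=E\chi(Z)\ge9/16$. The proof will need $p\ge1/2$. The function $J$ is continuous and compactly supported. It has the form $J(z)=w(|z|)z$, with $w\geq 0$ everywhere and $w>0$ on $[0,2\sqrt d)$.

Let $\Delta$ be the set of symmetric positive semidefinite matrices of trace 1. Choose deterministic finite sets $\Delta_n\subset\Delta$ of invertible matrices with $\sup_{W\in\Delta}\operatorname{dist}(W,\Delta_n)\to0$, at any rate. For $W\in\Delta_n$, let $R_i^W$ be the ranks computed with the fixed standardizer $W$. Put

$$C_n(W)=\frac1n\sum_iWY_i\,J(R_i^W)^\top,\qquad D(C)=\Big\|C-\frac{\operatorname{tr}C}{d}I\Big\| .$$

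**Define $W_n$ to be the first minimizer of $D(C_n(W))$ over $\Delta_n$**, in a fixed enumeration. This is a symmetric function of the data.

For every $W\in\Delta$, singular or not, let $C(W)=E[XJ(Z)^\top]$ be the matrix $B_\chi$ of $X=W\varepsilon$. Let

$$\mathcal K=\{W\in\Delta:D(C(W))=0\}.$$

**Lemma 8.** The map $C$ is continuous and $\operatorname{tr}C>0$ on $\Delta$. The set $\mathcal K$ is nonempty and compact, and its elements are invertible. Under the null, $\operatorname{dist}(W_n,\mathcal K)\to0$ almost surely.

*Proof. Continuity.* Suppose cyclically monotone couplings $P_n$ converge weakly to $P$, whose first marginal is $\gamma$. We claim there is no sequence $(z_n,x_n)\in\operatorname{supp}P_n$, even along a subsequence, with $z_n$ bounded and $|x_n|\to\infty$.

Otherwise we may assume $z_n\to z$ and $x_n/|x_n|\to e$. Choose $(z',x')\in\operatorname{supp}P$ with $e\cdot(z'-z)>0$, and points $(z_n',x_n')\in\operatorname{supp}P_n$ converging to it. Monotonicity says $(x_n-x_n')\cdot(z_n-z_n')\ge0$. Dividing by $|x_n|$ gives $e\cdot(z-z')\ge0$, a contradiction.

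It follows that $xJ(z)^\top$ is eventually uniformly bounded on the supports, so its integrals converge. Together with (T2), this proves that $C$ is continuous. It also proves that, almost surely,

$$C_n(V_n)\to C(V)\quad\text{whenever }V_n\in\Delta_n\text{ and }V_n\to V,\tag{5}$$

including along subsequences.

*Positive trace.* By the symmetry of $\gamma$,

$$\operatorname{tr}C(W)=\tfrac12E\big[w(|Z|)\,(\nabla\psi(Z)-\nabla\psi(-Z))\cdot Z\big].$$

The integrand is nonnegative. If the expectation were zero, $\psi$ would be affine on $[-z,z]$ for almost every $z$ in a ball about 0. By continuity, $\psi(z)+\psi(-z)=2\psi(0)$ on that ball. Then $\psi$ would be both convex and concave there, hence affine, and $W\varepsilon$ would have an atom. This is impossible because $W\ne0$.

*Existence.* The map $\Phi(W)=C(W)/\operatorname{tr}C(W)$ is therefore a continuous self-map of $\Delta$. If $Wa=0$, then $a^\top C(W)=0$, and by symmetry $\Phi(W)a=0$.

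The relative boundary of the convex body $\Delta$ consists of its singular elements. So the homotopy $(1-t)W+t\Phi(W)$ maps the boundary into itself. Hence $\Phi$ has Brouwer degree 1 at the interior point $I/d$. Thus $\mathcal K=\Phi^{-1}(I/d)$ is nonempty, compact and disjoint from the boundary.

*Convergence.* Approximating a point of $\mathcal K$ from $\Delta_n$ and using (5) shows that $D(C_n(W_n))\to0$. By (5) again, every limit point of $W_n$ lies in $\mathcal K$. ∎

### The efficiency bound

**Lemma 9.** Suppose $X$ has a density in $\mathcal F$ and $B_\chi=cI$. Then for every unit $u$ and every $a\neq0$ with $a\cdot X\in L^2$,

$$u^\top Au\ge\frac{p^2}{c}\qquad\text{and}\qquad u^\top Au\ge\frac{|a\cdot u|}{\sqrt{\operatorname{Var}(a\cdot X)}} .$$

The first bound holds even if no such $a$ exists.

*Proof.* The first bound follows from (1) and (2), because $\chi\le1$.

For $k>1$, let $\chi_k(z)=\chi(z/k)$, so that $\chi\le\chi_k\le1$. Write $p_k=E\chi_k(Z)$, $B_k=B_{\chi_k}$ and $\rho=p/p_k\in[\frac12,1)$. Apply (2) separately to the weights $\chi$ and $\chi_k-\chi$, add, and use (1):

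$$u^\top Au\ge\frac{p^2}{c}+(p_k-p)^2\,u^\top(B_k-cI)^{-1}u .\tag{6}$$

Since $B_k-cI=B_{\chi_k-\chi}>0$, the eigenvalues of $B_k$ can be written as $c/x_i$ with $0<x_i<1$. For $0<x<1$ we have $1-x\le2\rho$, and therefore

$$\rho^2+\frac{(1-\rho)^2x}{1-x}=x+\frac{(x-\rho)^2}{1-x}\ \ge\ x+\frac{(x-\rho)^2}{2\rho}=\frac{x^2+\rho^2}{2\rho}.$$

Let $u_i$ be the coordinates of $u$ in an orthonormal eigenbasis of $B_k$. Then (6) gives

$$u^\top Au\ \ge\ \frac{p_k^2}{c}\cdot\frac{\sum_iu_i^2x_i^2+\rho^2}{2\rho}\ \ge\ \frac{p_k^2}{c}\Big(\sum_iu_i^2x_i^2\Big)^{1/2}=p_k^2\,|B_k^{-1}u| .$$

Hence

$$|a\cdot u|\le|B_ka|\,|B_k^{-1}u|\le p_k^{-2}\,|B_ka|\;u^\top Au .$$

As $k\to\infty$, we have $p_k\to1$. By the symmetry of $B_k$,

$$B_ka=E[(a\cdot X)(\chi_k(Z)Z-\nabla\chi_k(Z))]\to E[(a\cdot X)Z].$$

By Bessel's inequality, this limit has norm at most $\sqrt{\operatorname{Var}(a\cdot X)}$. ∎

For $W\in\mathcal K$ and $h\neq 0$, apply Lemma 9 with $X=W\varepsilon$ and $u=Wh/|Wh|$. Since $W$ is invertible,

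$$|A_WWh|^2\ge\max\Big\{\Lambda_f(h),\ \frac{p^4d^2\,|Wh|^2}{(\operatorname{tr}C(W))^2}\Big\}.$$

By Lemma 8, the second term is at least $c_f|h|^2$ for some $c_f>0$, uniformly on $\mathcal K$. Proposition 6 now proves Theorem 2. ∎

## 7. Proof of Theorem 3

It suffices to consider $\Theta$ with a single nonzero column $h$, with $|h|=1$. Put $M=\Sigma^{-1/2}$, with extreme eigenvalues $\mu_-\le\mu_+$. By Proposition 6, $\mathrm{ARE}=|Ah|^2/|Mh|^2$, where $A$ is the efficacy matrix of $\varepsilon$.

**Lower bound.** As in the usual proof of Kantorovich's inequality, $(M-\mu_-I)(\mu_+I-M)\ge0$ gives

$$(\mu_-+\mu_+)\,h^\top Mh\ge|Mh|^2+\mu_-\mu_+\ge2\sqrt{\mu_-\mu_+}\,|Mh| .$$

By (3),

$$\mathrm{ARE}\ge\frac{(h^\top Mh)^2}{|Mh|^2}\ge\frac{4\mu_-\mu_+}{(\mu_-+\mu_+)^2}=\frac{4\sqrt\kappa}{(1+\sqrt\kappa)^2}.\tag{7}$$

**Sharpness.** If $\kappa=1$, the Gaussian law attains the bound. Suppose $\kappa>1$.

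*Claim.* For every positive semidefinite $N$ of rank one, there are smooth, positive, symmetric densities in $\mathcal F_2$, with covariance exactly $\Sigma$, whose efficacy matrices converge to $M+N$.

Put $L=\Sigma^{1/2}$. Write $N=tvv^\top$ with $v^\top Lv=1$, and put $u=Lv$. Choose $\rho\in(0,1)$ with $(1-\rho^2)^{-1/2}=1+t$. Define

$$S_k(z)=L_kz+\frac\rho k\,u\sin(k\,u\cdot z),$$

where

$$a_k=\rho\,E\cos(k\,u\cdot Z),\qquad b_k=\frac{\rho^2}{k^2}E\sin^2(k\,u\cdot Z),$$

$$L_k=\big(\Sigma-(b_k-a_k^2|u|^2)uu^\top\big)^{1/2}-a_kuu^\top .$$

Since $a_k,b_k\to0$, the matrix $L_k$ is defined for large $k$ and tends to $L$. Gaussian integration by parts gives

$$\operatorname{Cov}S_k(Z)=(L_k+a_kuu^\top)^2+(b_k-a_k^2|u|^2)uu^\top=\Sigma .$$

For $|y|\le\rho$, the matrix $L+yuu^\top$ is uniformly positive definite, with inverse $M-\frac y{1+y}vv^\top$. Now $\nabla S_k=L_k+\rho\cos(k\,u\cdot z)uu^\top$. So for large $k$, the map $S_k$ is a smooth, odd, bi-Lipschitz bijection and the gradient of a convex function.

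The density $f_k$ of $S_k(Z)$ satisfies $f_k\circ S_k=\gamma/\det\nabla S_k$. It has Gaussian tails and a score of at most linear growth, so it lies in $\mathcal F_2$. Integration by parts gives its efficacy matrix as $A^{(k)}=E[\nabla S_k(Z)^{-1}]$. Since $k\,u\cdot Z$ modulo $2\pi$ becomes uniform,

$$A^{(k)}\to M+\Big(\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{1+\rho\cos\theta}-1\Big)vv^\top=M+N .$$

This proves the claim.

Let $e_\pm$ be unit eigenvectors of $M$ for $\mu_\pm$, and take

$$h=\frac{\sqrt{\mu_+}\,e_-+\sqrt{\mu_-}\,e_+}{\sqrt{\mu_-+\mu_+}} .$$

This vector gives equality in the second inequality of (7). Put $r=Mh-(h^\top Mh)h$, which is orthogonal to $h$. For $\delta>0$, take

$$N=\delta^{-1}(\delta h-r)(\delta h-r)^\top .$$

Then $(M+N)h=(h^\top Mh+\delta)h$. Letting $k\to\infty$ and then $\delta\to0$ shows that (7) is sharp. ∎

**A simple counterexample.** The Chernoff–Savage bound also fails for densities that do not oscillate. Let $\xi\sim N(0,1)$ and a centered logistic variable $\eta$ be independent. Take the log-concave vector $\varepsilon=(\xi+\eta,\eta)$, and $h=(1,0)^\top$.

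Here $h^\top\Sigma^{-1}h=1$ and $h\cdot s(\varepsilon)=\xi$. So $\mathrm{ARE}=|E[Z\xi]|^2\le1$, with equality only if $\xi=b\cdot Z$ for a unit vector $b$.

In that case $(\partial_1-\partial_2)\psi=b\cdot z$. Differentiating in $z_2$, in the sense of distributions, shows that $\eta=\partial_2\psi(Z)=b_2Z_1+g(Z_1+Z_2)$ for some $g$. Independence requires $E[\eta\mid\xi]=0$.

- If $b_1+b_2=0$, then $\operatorname{Cov}(\eta,\xi)=b_1b_2=-\frac12$, a contradiction.
- Otherwise, conditioning on $\xi$ multiplies each Hermite coefficient of $g$ by a nonzero number. So $g$ is affine and $\eta$ is Gaussian, again a contradiction.

Hence the unstandardized test has $\mathrm{ARE}<1$ at this law.

## 8. Proof of Theorem 4

Under independence, the two rank vectors are independent uniform permutations of their grids. This gives exact distribution-freeness.

Put $X_k=\Sigma_k^{-1/2}\varepsilon^{(k)}$. Let $\tilde s_k$ be its score evaluated at $X_k$, and let $Z_k$ be its Gaussian partner in (T1). Write $A_k=E[Z_k\tilde s_k^\top]$, $B_k=E[X_kZ_k^\top]$ and $M=\Sigma_1^{-1/2}M_1\Sigma_2^{1/2}$.

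The joint null density satisfies $\sqrt f\in H^1$ and $|y|\,|\nabla\sqrt f(y)|\in L^2$. So its family of linear images is differentiable in quadratic mean. Because $M_1\Sigma_2=\Sigma_1M_2^\top$, the score of the Konijn family is

$$\dot\ell=\tilde s_1^\top MX_2+X_1^\top M\tilde s_2 .$$

Repeat the proof of Proposition 6, conditioning on the second block and on the unordered first block. In Lemma 5, take the $a_{ni}$ to be the triples $(R^{(1)},\tilde s_1,X_1)$. Take the $c_{ni}$ to be $n^{-1/2}$ times the empirically centered triples $(R^{(2)},\tilde s_2,X_2)$. Convergence in $\mathcal W_2$ gives $\max_i|c_{ni}|\to0$, and the centering changes the log-likelihood ratio by $o_P(1)$.

The rank test therefore has noncentrality $\|T\|^2$, where

$$T=E[Z_1Z_2^\top\dot\ell]=A_1MB_2+B_1MA_2^\top .$$

Wilks' test has the same degrees of freedom and noncentrality $\|E[X_1X_2^\top\dot\ell]\|^2=4\|M\|^2$.

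By (3), the symmetric part of $A_k$ dominates $B_k^{-1}$. Hence

$$\operatorname{tr}(M^\top T)\ge\|B_1^{-1/2}MB_2^{1/2}\|^2+\|B_1^{1/2}MB_2^{-1/2}\|^2\ge2\|M\|^2,$$

because the two matrices in the middle have inner product $\|M\|^2$. By Cauchy–Schwarz, $\|T\|\ge2\|M\|$. ∎
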